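# A short proof of the Huckleberry–Wolf theorem on cycle spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huckleberry and Wolf proved that the cycle space of a flag domain equals its Schubert domain, and hence is Stein and contains the Iwasawa domain. Their proof, and the shorter one of Gindikin and Matsuki, rest on Matsuki duality and refinements of it. We give a proof that uses no orbit duality. Its place is taken by a fact of linear algebra: a subspace of more than half the ambient dimension meets its complex conjugate nontrivially.

## 1. The theorem

Let $G$ be a connected complex semisimple group and $G_0\subset G$ a connected real form. Let $K_0\subset G_0$ be a maximal compact subgroup and $K\subset G$ its complexification. Let $D$ be an open $G_0$-orbit in a flag manifold $Z=G/Q$. Its *base cycle* $C$ is the unique $K_0$-orbit in $D$ that is also a $K$-orbit [W1]. Put $q=\dim C$. Dimensions are complex unless marked otherwise.

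Let $J$ be either $K$ or the stabilizer of $C$ in $G$. Put
$$\Omega=G/J,\qquad o=eJ,\qquad C_x=gC\quad\text{for }x=gJ .$$
Both choices of $J$ occur in [HW], and we treat them together. As in [HW, §2], we assume that $\mathfrak g_0$ is simple, the general case being a product of such cases. Simplicity is used only for the Stein property.

An *Iwasawa–Borel subgroup* is a Borel subgroup $B\subset G$ containing the factor $A_0N_0$ of some Iwasawa decomposition of $G_0$. A *$B$-Schubert variety* is the closure of a $B$-orbit in $Z$. Equivalently, it is an irreducible closed $B$-stable subvariety of $Z$. For $Y\subset Z$ put
$$A_Y=\{x\in\Omega: C_x\cap Y\neq\emptyset\}.$$
Let $\mathcal Y(D)$ be the set of Schubert varieties $Y$, for all Iwasawa–Borel subgroups, such that $Y\cap D=\emptyset$ and $A_Y$ is a hypersurface. Define:

- the *cycle space* $\Omega_W(D)$, the component of $o$ in $\{x\in\Omega:C_x\subset D\}$;
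- the *Schubert domain* $\Omega_S(D)$, the component of $o$ in $\Omega\setminus\bigcup_{Y\in\mathcal Y(D)}A_Y$;
- the *Iwasawa domain* $\Omega_I$, the component of $o$ in $\bigcap_B B\cdot o$, where $B$ runs over the Iwasawa–Borel subgroups.

**Theorem** (Huckleberry–Wolf [HW]). *For every open orbit $D$ in every flag manifold $Z$:*

**(a)** *Every boundary point of $\Omega_W(D)$ in $\Omega$ lies on $A_Y$ for some $Y\in\mathcal Y(D)$.*

**(b)** $\Omega_W(D)=\Omega_S(D)$ *and* $\Omega_I\subset\Omega_W(D)$.

**(c)** $\Omega_W(D)$ *is Stein.*

**(d)** *In* (a), *one can take $Y$ of codimension $q+1$, contained in a Schubert variety of codimension $q$ (for the same Borel subgroup) that meets $C$.*

The main assertion is the equality in (b). We do not assume that $D$ is measurable, and the Hermitian cases are included.

### Previous proofs

The proof in [HW] starts from Matsuki's duality between $G_0$-orbits and $K$-orbits, with refinements obtained from the moment map [MUV, BL]. It develops a theory of Schubert slices for all $G_0$-orbits. It then produces the hypersurfaces by intersection theory on a desingularized Schubert variety and the Barlet–Koziarz trace transform.

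The simplest earlier proof I know is that of Gindikin and Matsuki [GM2, §3]. They produce the hypersurfaces by multiplying with minimal non-Borel parabolic subgroups. Their argument takes as input the duality for the orbits on the full flag manifold, together with two further properties of it:

- the $K$-orbit dual to an orbit in $\partial D$ has dimension greater than $q$;
- duality is compatible with multiplication of double cosets by closures of Bruhat cells.

The Stein property was first proved by Wolf [W2, W3], using exhaustion functions. The inclusion $\Omega_I\subset\Omega_W(D)$ is also proved in [GM1, §8], again by duality. The later identifications of $\Omega_W(D)$ with the Akhiezer–Gindikin domain in [FH] and [M] use the equality in (b) as an input.

### What is new

The new ingredient is the proof of Lemma 1, a dimension count with two commuting operators. It replaces every use of duality. As a result, the proof of the theorem involves no $K$-orbit in $Z$ other than $C$, no moment map and no intersection theory. Beyond the existence of $C$, which is needed to state the theorem, it uses only textbook facts.

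Lemma 2 is the argument of [GM2, §2], proved here in a form that does not need the finiteness of the set of $K$-orbits. The idea of attaching a destabilizing parabolic subgroup to a point is familiar from geometric invariant theory, and the element $\xi$ below is suggested by the moment map picture of [MUV, BL]. No result of those theories is used. The Schubert slice theory of [HW] is bypassed, not reproved.

## 2. Standard facts

A bar denotes conjugation of $\mathfrak g$ over $\mathfrak g_0$, and $\operatorname{cl}$ denotes closure. For $z\in Z$, let $\mathfrak q_z$ be the isotropy algebra and $\mathfrak u_z$ its nilradical. General references are [Kn] and [Sp].

**(F1)** *The algebra $\mathfrak q_z$ contains a Cartan subalgebra $\mathfrak h=\bar{\mathfrak h}$ of $\mathfrak g$* [W1].

Indeed, any two parabolic subalgebras share a Cartan subalgebra of $\mathfrak g$. By conjugacy, every Cartan subalgebra of $\mathfrak q_z\cap\bar{\mathfrak q}_z$ is therefore one of $\mathfrak g$. Take the complexification of a Cartan subalgebra of its real form $\mathfrak q_z\cap\mathfrak g_0$.

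**(F2)** *The orbit $G_0z$ is open if and only if $\mathfrak u_z\cap\bar{\mathfrak u}_z=0$* [W1].

Indeed, the orbit is open exactly when $\mathfrak g_0+\mathfrak q_z=\mathfrak g$. For the imaginary part of the Killing form, the annihilator of $\mathfrak g_0+\mathfrak q_z$ is $\mathfrak g_0\cap\mathfrak u_z$. This is a real form of $\mathfrak u_z\cap\bar{\mathfrak u}_z$.

**(F3)** *Let $\xi\in\mathfrak g_0$, with $\operatorname{ad}\xi$ diagonalizable over $\mathbb R$. Let $P_\xi\subset G$ be the parabolic subgroup whose Lie algebra is the sum of the eigenspaces of $\operatorname{ad}\xi$ with nonnegative eigenvalue. Then $P_\xi$ contains an Iwasawa–Borel subgroup.*

Indeed, such a $\xi$ lies in the closed positive chamber of $\mathfrak a_0$ for some Iwasawa decomposition. The connected solvable group $A_0N_0$ then lies in $P_\xi$, hence in a Borel subgroup of $P_\xi$.

**(F4)** *For a Borel subgroup $B$, the parabolic subgroups $P\supset B$ with $\dim P/B=1$ generate $G$. For such a $P$ and an irreducible closed $B$-stable subset $X$ of a $G$-variety, $PX$ is irreducible and closed, and $\dim PX\le\dim X+1$.*

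The second statement holds because $PX$ is the image of $P\times_BX$ under a proper map.

We also record two elementary properties of the sets $A_Y$.

First, let $B\supset A_0N_0$ be an Iwasawa–Borel subgroup. Since $A_0N_0$ is transitive on the symmetric space $G_0/K_0$, we have $G_0=A_0N_0K_0$. Thus $\mathfrak g=\mathfrak b+\mathfrak k$, so $B\cdot o$ is open in $\Omega$. Also $D=A_0N_0\,C$. Since $A_{gY}=gA_Y$, every $B$-stable set $Y\subset Z$ satisfies
$$Y\cap D\ne\emptyset\iff Y\cap C\neq\emptyset\iff o\in A_Y\iff B\cdot o\subset A_Y. \tag{1}$$

Second, the closed subvariety $I=\{(x,z):z\in C_x\}$ of $\Omega\times Z$ is a single $G$-orbit, of dimension $\dim\Omega+q$. Hence $I\to Z$ is a fibre bundle whose fibre is homogeneous under the connected group $Q$. The preimage $I_Y$ of an irreducible closed subvariety $Y\subset Z$ is therefore irreducible, with
$$\dim I_Y=\dim\Omega+q-\operatorname{codim}Y. \tag{2}$$
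Its image in $\Omega$ is $A_Y$. As $Z$ is projective, $A_Y$ is an irreducible closed subvariety.

## 3. Two lemmas

**Lemma 1.** *If $G_0z$ is not open in $Z$, there is an Iwasawa–Borel subgroup $B$ such that $\operatorname{cl}(Bz)$ meets no open $G_0$-orbit.*

*Proof.* Take $\mathfrak h$ as in (F1). Since $\mathfrak q_z$ is parabolic, there is $h\in\mathfrak h$ such that $\operatorname{ad}h$ has real eigenvalues and $\mathfrak u_z$ is the sum of its positive eigenspaces. The elements $h,\bar h\in\mathfrak h$ commute, so
$$\mathfrak g=\bigoplus_{s,t\in\mathbb R}\mathfrak g_{s,t},\qquad \mathfrak g_{s,t}=\{v:[h,v]=sv,\ [\bar h,v]=tv\},\qquad \overline{\mathfrak g_{s,t}}=\mathfrak g_{t,s}.$$
Put
$$\xi=h+\bar h\in\mathfrak g_0,\qquad \mathfrak w=\bigoplus_{s+t>0}\mathfrak g_{s,t}=\bar{\mathfrak w},\qquad E=\mathfrak u_z\cap\mathfrak w .$$
If $s+t>0$, then $s>0$ or $t>0$. Hence $E+\bar E=\mathfrak w$. If $s>0$ and $t>0$, then $s+t>0$. Hence $E\cap\bar E=\mathfrak u_z\cap\bar{\mathfrak u}_z$, which is nonzero by (F2). Therefore
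$$\dim E>\tfrac12\dim\mathfrak w .$$

By (F3), choose an Iwasawa–Borel subgroup $B\subset P_\xi$. It preserves $\mathfrak w$, which is the nilradical of the Lie algebra of $P_\xi$. So for every $b\in B$, the subspace
$$\mathfrak u_{bz}\cap\mathfrak w=\operatorname{Ad}(b)E$$
has more than half the dimension of $\mathfrak w$. Its conjugate also lies in $\mathfrak w$, so the two intersect nontrivially. Thus $\mathfrak u_{bz}\cap\bar{\mathfrak u}_{bz}\neq0$. By (F2), $Bz$ meets no open $G_0$-orbit, and so neither does its closure. ∎

**Lemma 2.** *Let $B$ be an Iwasawa–Borel subgroup. Every $B$-Schubert variety disjoint from $D$ is contained in a $B$-Schubert variety $Y\in\mathcal Y(D)$.*

*Proof.* Enlarge the given variety to a $B$-Schubert variety $Y$ that is maximal among those disjoint from $D$. By (1), $A_Y\ne\Omega$.

Since $Y\neq Z$, (F4) gives $P\supset B$ with $\dim P/B=1$ such that $PY$ is a strictly larger $B$-Schubert variety. By maximality, $PY$ meets $D$. By (1), $PA_Y=A_{PY}$ contains the open set $B\cdot o$. Now (F4) gives $\dim\Omega\le\dim A_Y+1$. So the irreducible variety $A_Y$ is a hypersurface. ∎

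## 4. Proof of the theorem

Write $U=\Omega_W(D)$. The set $\{x:C_x\subset D\}$ is open because $C$ is compact. Its component $U$ is therefore open, and $\partial U$ is disjoint from that set.

**Proof of (a).** Let $x\in\partial U$. Then $C_x\not\subset D$, while $C_x\subset\operatorname{cl}D$ by continuity. Choose $z\in C_x\cap\partial D$. The orbit $G_0z$ lies in $\partial D$, so it is not open. Lemmas 1 and 2 give $Y\in\mathcal Y(D)$ containing $z$. Then $x\in A_Y$. ∎

**Proof of (b).** A connected set that contains $o$ and misses $\partial U$ lies in $U$. By (a), this gives $\Omega_S(D)\subset U$. Conversely, $A_Y$ misses $U$ whenever $Y$ misses $D$, so $U\subset\Omega_S(D)$.

If $Y\in\mathcal Y(D)$ is a $B$-Schubert variety, with $B$ Iwasawa–Borel, then $A_Y$ is $B$-stable and does not contain $o$. So it misses $B\cdot o\supset\Omega_I$. By (a), $\Omega_I$ misses $\partial U$, and hence $\Omega_I\subset U$. ∎

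The same argument applies if, as in [HW], finite unions of $B$-Schubert varieties are admitted in $\mathcal Y(D)$.

**Proof of (c).** This is the usual deduction from (a); compare [HW, §2]. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the complexified Cartan decomposition. Since $\mathfrak g_0$ is simple, the only $\mathfrak k$-submodules of $\mathfrak p$ are $0$, $\mathfrak p$ and, in the Hermitian case, $\mathfrak p^\pm$. The Lie algebra of $J$ is thus $\mathfrak k$, $\mathfrak g$ or $\mathfrak k+\mathfrak p^\pm$. This leaves two cases:

1. $J$ is reductive, and $\Omega$ is smooth and affine.
2. $J$ is a maximal parabolic subgroup, and $\Omega$ is projective with Picard group $\mathbb Z$.

In both cases the complement of a nonempty hypersurface in $\Omega$ is affine.

We first check that $U$ is an open subset of an affine variety. In case 1 this is clear. In case 2, $J$ is the stabilizer of $C$, so $C\neq Z$. Let $z\in Z$ be the fixed point of an Iwasawa–Borel subgroup $B$. The orbit $Kz=KBz$ is open, so $z\notin C$. By (1), $z\notin D$. Some translate of $C$ contains $z$, so $U\ne\Omega$. Hence $\partial U\neq\emptyset$, and (a) gives a hypersurface whose complement contains $U$.

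It remains to prove that $U$ is holomorphically convex. Let $(x_n)$ be a sequence in $U$ with no accumulation point in $U$. If it has an accumulation point in $\Omega$, then by (a) that point lies on a hypersurface $H$ disjoint from $U$, and we put $V=\Omega\setminus H$. Otherwise $\Omega$ is noncompact, hence affine, and we put $V=\Omega$.

Either way, $V$ is an affine variety containing $U$, and $(x_n)$ is not relatively compact in $V$. Embed $V$ as a closed subvariety of $\mathbb C^N$. Some coordinate function is unbounded on $(x_n)$. Thus $U$ is holomorphically convex, and so it is Stein. ∎

**Proof of (d).** Let $H=A_Y$ be the hypersurface found in (a), and $B$ the corresponding Iwasawa–Borel subgroup. Replace $Y$ by a $B$-Schubert variety that is minimal subject to $A_Y=H$. By (1), it still misses $D$.

Let $\mathcal O\cong\mathbb C^m$ be the open $B$-orbit in $Y$. By minimality, each irreducible component $Y'$ of $Y\setminus\mathcal O$ has $A_{Y'}\subsetneq H$. Since $H$ is irreducible, a general $x\in H$ lies in none of these $A_{Y'}$. For such $x$, the projective variety $C_x\cap Y$ lies in $\mathcal O$, so it is finite. Thus $I_Y\to H$ is generically finite, and $\dim I_Y=\dim\Omega-1$. By (2), $\operatorname{codim}Y=q+1$.

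Finally, use (F4) to choose $P\supset B$ with $\dim P/B=1$ and $PH\neq H$. Then $PH=\Omega$. The $B$-Schubert variety $S=PY$ has $A_S=\Omega$, so it meets $C$. In particular $S\supsetneq Y$, and (F4) gives $\operatorname{codim}S=q$. ∎
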